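# Dispersive bounds on the electromagnetic multipoles of Majorana dark matter of any spin and consequences for direct detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that unitarity and analyticity confine all $2j$ electromagnetic moments of a Majorana particle of mass $m$ and spin $j$ to an explicit ellipsoid, whose size is set by the running of the fine-structure constant. The bound is optimal for these inputs. For a spin-3/2 particle that is the lightest state of its sector, with no vector state below $2m$, the absence of a nearby Landau pole gives $|a_1|\lesssim1.5/m^2$, $|a_2|\lesssim1.5/m^3$ and $|a_3|\lesssim0.94/m^3$, with all three moments present at once. At $m=1$ TeV these bounds are stronger than the direct detection limits by factors of about $2$, $10^8$ and $3\times10^4$ or more. We derive a ceiling on the nuclear recoil rate for every spin, and a sum rule that covers sectors with lighter states. We then consider charged mediators of mass $M>m$, for which the bound on the anapole moment gains a factor $(m/M)^{2j-1}$ when dark matter rescattering is negligible.

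## 1 Introduction

Neutral dark matter can scatter off nuclei by photon exchange if it carries electromagnetic multipole moments [1–3]. For a self-conjugate (Majorana) particle of spin $j$, $CPT$ invariance leaves only the anapole and its higher multipoles, which are described by $2j$ form factors [4, 5]. Choi et al. constructed covariant vertices for any spin and studied the leading operators for $j\le2$ [6]. Ibarra and Yonar recently treated all three moments $a_1,a_2,a_3$ of a spin-3/2 particle [7]. They derived direct detection limits on one moment at a time, and calculated the moments of the gravitino and of a simplified model. The spin-1/2 anapole has also been proposed as an explanation [8] of a high-energy recoil observed by LZ [9].

It has remained unclear how large these moments can be in a consistent theory. Nuclear recoils constrain the higher multipoles only weakly, because the momentum transfer is small. Collider limits treat the form factors as constants at high energies, an assumption that fails in explicit ultraviolet completions [10]. Limits from the photon vacuum polarization have been estimated with pointlike vertices and a cutoff [11, 12]. In the simplified model of ref. [7], the moments contain undetermined matching coefficients.

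Here we derive bounds that need neither a cutoff nor an ansatz for the form factors. Pair production of dark matter contributes positively to the photon spectral function, and analyticity prevents a form factor from being small throughout the timelike region while being large at $q^2=0$. This method is due to Geshkenbein, Ioffe and Meiman [13]. It was developed for hadronic vertices in refs. [14–16] and underlies the form factor bootstrap [17]. The contribution of charged particles of any spin to the photon spectral function was studied in ref. [18]. Our contribution is the closed-form solution of the extremal problem for the complete Majorana vertex of any spin, and its application to dark matter. To our knowledge neither has been given before.

In section 2 we write the vertex in a basis that diagonalizes both scattering and pair production. In section 3 we derive the bound, and in section 4 we compare it with direct detection experiments. Section 5 treats heavy charged mediators and the simplified model, and section 6 contains our conclusions. Two derivations are deferred to the appendices.

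## 2 Scattering and pair production of Majorana dark matter through electromagnetic multipoles

We consider a Majorana particle $\Psi$ with mass $m$ and spin $j\geq1/2$, and set $n=2j-1$. The electromagnetic current $J^\mu$ includes the factor $e$. For incoming momentum $p$ and outgoing momentum $l$ we define

$$
q=p-l,\qquad s=q^2=-Q^2,\qquad x=\frac{s}{4m^2},\qquad c=\sqrt{1-x},\qquad h=\sqrt{-x}.
$$

We use Bargmann–Wigner wave functions $U$, which are symmetrized products of $2j$ Dirac spinors [19]. The matrix element of the current is then

$$
M^\mu=\sum_{k=0}^{n}\frac{B_k(s)}{(2m)^n}\,\bar U(l)\Big[(s\gamma^\mu-q^\mu\, q\!\cdot\!\gamma)\gamma_5\otimes\gamma_5^{\otimes k}\otimes 1^{\otimes(n-k)}\Big]U(p). \tag{2.1}
$$

Appendix A shows that this basis is complete and that the $B_k$ have no kinematic singularities.

In the Breit frame, $p=m(c,0,0,h)$ and $l=m(c,0,0,-h)$. As matrices in spin space, the Dirac bilinears are

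$$
\bar uu=2mc,\qquad \bar u\gamma_5u=2mh\,\sigma^3,\qquad \bar u\gamma^i\gamma_5u=2mc\,\sigma^i\quad(i=1,2), \tag{2.2}
$$

and $M^0=M^3=0$. The current therefore flips one of the $2j$ spins. If $r=0,\dots,n$ of the other spins point down, we obtain

$$
\langle j-r|M^1+iM^2|j-r-1\rangle=4mcs\sqrt{w_r}\,P_r,\qquad P_r=\sum_{k=0}^nB_k\,c^{n-k}h^kK_k(r). \tag{2.3}
$$

The reverse transition, induced by $M^1-iM^2$, has the same amplitude. Here $w_r=(r+1)(n+1-r)/(n+1)^2$, and $K_k(r)$ is the average of $(\sigma^3)^{\otimes k}\otimes1^{\otimes(n-k)}$ over the configurations with $r$ down spins. It is the Krawtchouk polynomial of degree $k$, generated by $\sum_k\binom nkK_k(r)t^k=(1-t)^r(1+t)^{n-r}$.

Let $H_\ell(r)$ be the real polynomials of degree $\ell$ that are orthonormal with weight $w_r$, and write $K_k=\sum_{\ell\le k}T_{\ell k}H_\ell$. Then $T_{kk}\ne0$, and the symmetry $r\to n-r$ gives $T_{\ell k}=0$ for odd $k-\ell$. We define the multipole form factors

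$$
F_L(s)=\sum_{k=L-1,\,L+1,\dots}T_{L-1,k}\,(-x)^{(k-L+1)/2}\,c^{n-k}B_k(s),\qquad L=1,\dots,2j, \tag{2.4}
$$

which contain only integer powers of $x$ and $c$. Since $P_r=\sum_Lh^{L-1}F_LH_{L-1}(r)$, the spin sum is diagonal:

$$
S(s)\equiv\sum_rw_r|P_r|^2=\sum_{L=1}^{2j}|x|^{L-1}|F_L(s)|^2. \tag{2.5}
$$

By eq. (2.3), $\sum_{\rm spins}M^iM^{k*}=8m^2c^2s^2S\,\delta^{ik}$ for $i,k=1,2$. This is $S$ times the tensor of a spin-1/2 particle with unit anapole moment. The known spin-1/2 cross section on a nucleus [2, 3] therefore extends to all spins and all multipoles:

$$
\frac{d\sigma}{dE_R}=\alpha\,\mathcal A^2\left\{Z^2F_Z^2\left[2m_N-\Big(1+\frac{m_N}{m}\Big)^2\frac{E_R}{v^2}\right]+\frac{2m_N^2}{3m_p^2}\,\bar\mu^2F_D^2\,\frac{E_R}{v^2}\right\},\qquad \mathcal A^2=\frac{2S(-Q^2)}{2j+1}. \tag{2.6}
$$

Here $v$ is the dark matter speed, $Q^2=2m_NE_R$, and the nucleus has mass $m_N$ and charge $Z$. Its charge and dipole form factors are $F_Z$ and $F_D$, and $\bar\mu$ is its weighted magnetic moment in nuclear magnetons, all as in ref. [7].

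For pair production, $u(p)$ is replaced by a $v$ spinor. In the centre-of-mass frame the bilinears again take the form (2.2), up to phases, with $(c,h)\to(\sqrt{x-1},\sqrt x)$. Thus $\sum_{\rm spins}\sum_i|M^i|^2=4s^3\beta^2S(s)$, where $\beta=\sqrt{1-1/x}$.

Let $\Pi$ be the dimensionless vacuum polarization generated by $J^\mu$. Unitarity gives $3s\,{\rm Im}\,\Pi=\frac12\sum_X\int d\Phi_X\sum_i|\langle X|J^i|0\rangle|^2$, where every term is non-negative. We keep only $X=\Psi\Psi$, whose phase space is $\beta/16\pi$ for identical particles, and find

$$
{\rm Im}\,\Pi(s)\ \ge\ \frac{s^2\beta^3}{24\pi}\,S(s),\qquad s\ge4m^2. \tag{2.7}
$$

For $j=3/2$, ref. [7] writes $M_\rho=\bar\Psi^\nu(l)\Gamma_{\mu\nu\rho}\Psi^\mu(p)$ with

$$
\Gamma_{\mu\nu\rho}=A_1(s\gamma_\rho-q_\rho\,q\!\cdot\!\gamma)\gamma_5\,g_{\mu\nu}+(\gamma_5A_2+A_3)\Big[q_\mu q_\nu q_\rho-\frac s2(g_{\rho\nu}q_\mu+g_{\mu\rho}q_\nu)\Big] \tag{2.8}
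$$

and defines $a_i=A_i(0)$. Appendix A gives $(B_0,B_1,B_2)=(A_1,\,mA_3,\,mA_2-A_1)$, up to an overall sign. With $w=(\frac13,\frac49,\frac13)$, $K_1=(1,0,-1)$ and $K_2=(1,-1,1)$, the multipoles are

$$
F_1=\frac{\sqrt{10}}3\Big[A_1-\frac x5(4A_1+mA_2)\Big],\qquad F_2=\sqrt{\frac23}\,c\,mA_3,\qquad F_3=\frac4{\sqrt{15}}(mA_2-A_1). \tag{2.9}
$$

These expressions pass two checks. Keeping the lowest power of $E_R$ in each coefficient gives

$$
\mathcal A^2\simeq\frac59\Big[|a_1|^2+\frac{m_N^2E_R^2}{4m^2}|a_2|^2+\frac{3m_NE_R}{10}|a_3|^2+\frac{m_NE_R}{5m}{\rm Re}\,a_1a_2^*\Big], \tag{2.10}
$$

which reproduces the cross section of ref. [7]. Setting $A_2=A_3=0$ gives $S=\frac29(5-8x+8x^2)|A_1|^2$, which reproduces the pair production factor of ref. [6].

## 3 Bounds on the multipoles from unitarity and analyticity

We make two assumptions.

1. The dark sector is a unitary quantum field theory whose conserved current $J^\mu$ couples to the photon. Its matrix elements are evaluated at lowest order in the Standard Model gauge couplings.
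2. The $B_k(s)$ are analytic in the plane cut along $s\ge4m^2$, continuous up to both edges of the cut, and polynomially bounded.

The second is the standard analytic structure when $\Psi$ is the lightest particle of its sector and no vector state lies below $2m$. An anomalous threshold would require intermediate masses with $m_a^2+m_b^2<m^2$ [20]. We relax this assumption at the end of the section. The couplings within the dark sector may be arbitrarily strong.

The dark sector contributes to the running of $\alpha$ at a spacelike scale $Q_0$ by

$$
\Delta\alpha(Q_0)=\frac{Q_0^2}{\pi}\int\frac{ds\ {\rm Im}\,\Pi(s)}{s(s+Q_0^2)}.
$$

The bounds will depend on it through

$$
\Delta\equiv\frac{c_0+1}{c_0-1}\,\Delta\alpha(Q_0),\qquad c_0=\sqrt{1+x_0},\qquad x_0=\frac{Q_0^2}{4m^2}. \tag{3.1}
$$

For any choice of $Q_0$, eq. (2.7) implies

$$
\int_1^\infty dx\,\frac{x\,\beta^3}{x+x_0}\,S\ \le\ \frac{6\pi^2\Delta\alpha(Q_0)}{m^2Q_0^2}=\frac{3\pi^2\Delta}{2m^4(1+c_0)^2}. \tag{3.2}
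$$

The variable $c$ maps the cut plane onto the half-plane ${\rm Re}\,c>0$, and $s=0$ onto $c=1$. On the cut $c=\mp iy$, so that $x=1+y^2=|1+c|^2$, $x+x_0=|c+c_0|^2$ and $\beta=|c|/|1+c|$. The weight in eq. (3.2) can therefore be absorbed into the analytic functions

$$
\psi_L(c)=\frac{c^2(1+c)^{L-3/2}}{c+c_0}\,F_L. \tag{3.3}
$$

Hermiticity of the current gives $B_k^*=(-1)^kB_k$ for $s<0$. Each $F_L$ thus has a constant phase there, and by Schwarz reflection $|F_L|$ is equal on the two edges of the cut. Using eq. (2.5) and $dx=2y\,dy$, eq. (3.2) becomes

$$
\sum_L\|\psi_L\|^2\le\frac{3\pi^2\Delta}{2m^4(1+c_0)^2},\qquad \|\psi\|^2\equiv\int_{-\infty}^\infty dy\,|\psi(iy)|^2. \tag{3.4}
$$

For $\epsilon>0$ and $\nu$ large enough, $\psi_\epsilon=\psi_L/(1+\epsilon c)^\nu$ decays at infinity. Cauchy's formula then gives $\psi_\epsilon(c)=\frac1{2\pi}\int dy\,\psi_\epsilon(iy)/(c-iy)$. We apply the Cauchy–Schwarz inequality, use $\|\psi_\epsilon\|\le\|\psi_L\|$ and let $\epsilon\to0$. For real $c>0$ the result is

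$$
|\psi_L(c)|^2\le\frac{\|\psi_L\|^2}{4\pi c}. \tag{3.5}
$$

Setting $c=1$ and summing over $L$, we obtain our main result,

$$
\boxed{\ \sum_{L=1}^{2j}4^{L-1}\,|F_L(0)|^2\ \le\ \frac{3\pi\,\Delta}{4m^4}\ } \tag{3.6}
$$

For spin 3/2, eq. (2.9) turns this into

$$
|a_1|^2+\frac{12}5m^2|a_3|^2+\frac{384}{25}|a_1-ma_2|^2\ \le\ \frac{27\pi\,\Delta}{40\,m^4}. \tag{3.7}
$$

Each moment is therefore bounded whatever the values of the other two:

$$
|a_1|\le1.46\,\frac{\sqrt\Delta}{m^2},\qquad |a_2|\le1.51\,\frac{\sqrt\Delta}{m^3},\qquad |a_3|\le0.94\,\frac{\sqrt\Delta}{m^3}. \tag{3.8}
$$

No smaller region follows from analyticity and eq. (3.2). Equality in eq. (3.5) at $c=1$ holds for $\psi_L\propto1/(1+c)$, with an independent constant for each $L$. We multiply these functions by $[c/(c+\epsilon)]^{n+2}$ and invert the triangular system (2.4). The resulting $B_k$ satisfy assumption 2, and their norms and static values tend to the extremal ones as $\epsilon\to0$. Every interior point of the ellipsoid compatible with hermiticity is thus reached by admissible form factors. Whether a field theory realizes each such point is a separate question.

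The same argument bounds the scattering cross section at all momentum transfers. For $s=-Q^2$ we have $c\ge1$ and $|x|=c^2-1$, so eq. (3.5) gives

$$
|x|^{L-1}|F_L|^2\le\frac{(c+c_0)^2(1+c)}{4\pi c^5}\Big(\frac{c-1}{c+1}\Big)^{L-1}\|\psi_L\|^2.
$$

The first factor decreases with $c$, and $(c-1)/(c+1)\le\min(1,\,Q^2/16m^2)$. It follows that

$$
\mathcal A^2(Q^2)\le\frac{3\pi\,\Delta}{2(2j+1)\,m^4}\qquad\text{for all }Q^2\ge0. \tag{3.9}
$$

The multipoles of order $L$ and higher contribute at most $(Q/4m)^{2(L-1)}$ times this ceiling.

The parameter $\Delta$ can be bounded in three ways.

* **Absence of a Landau pole.** The photon propagator is proportional to $1/(1-\Delta\alpha_{\rm SM}-\Delta\alpha)$, and the net Standard Model contribution is positive. If there is no pole below $Q_0$, then $\Delta\alpha(Q_0)<1$. This gives $\Delta<1.23$ for $Q_0=20m$ and $\Delta<1.03$ for $Q_0=200m$. We use $\Delta=1$ as a conservative reference value.

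* **Charged matter content.** Write ${\rm Im}\,\Pi=\alpha R(s)/3$, where $R$ is the usual $e^+e^-$ cross section ratio for the dark sector. The limit $Q_0\to0$ gives
$$
\Delta=\frac{4\alpha}{3\pi}\bar R\simeq3.1\times10^{-3}\,\bar R,\qquad \bar R=4m^2\int\frac{ds}{s^2}R(s). \tag{3.10}
$$
The right-hand side of eq. (3.6) is then $\alpha\bar R/m^4$. A free Dirac fermion with unit charge and mass $m_f$ contributes $\bar R=4m^2/5m_f^2$.

* **Electroweak data.** If the dark sector couples only to hypercharge, the same limit gives $\Delta=16m^2\cos^2\theta_W\,Y/M_W^2$, with $Y$ the oblique parameter of ref. [21]. The fit $Y=(0.0\pm0.6)\times10^{-3}$ found there implies $\Delta\lesssim(m/660\ {\rm GeV})^2$ at two standard deviations, provided $2m$ is well above the LEP energies.

We finally allow for lighter states. A vector state of mass $m_\rho<2m$ produces a pole at $c_\rho=(1-m_\rho^2/4m^2)^{1/2}$. Multiplying $\psi_L$ by $(c-c_\rho)/(c+c_\rho)$ removes the pole and preserves the norm. The bounds on the moments then weaken by the factor $(1+c_\rho)/(1-c_\rho)$, whatever the residue.

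More generally, suppose that the cut starts at $x_*$ with $0<x_*<1$. This happens when Standard Model fermions run in the loop, in which case $J^\mu$ and $\Delta\alpha$ must include them. Cauchy's formula for $\psi_L(1)$ acquires an integral around the additional cut, while the integral along the imaginary axis is estimated as before. Since $|dc|/(1-c)=(1+c)\,dx/(2cx)$, eq. (3.6) holds with $F_L(0)$ replaced by $F_L(0)-F_L^{\rm light}$, where

$$
F_L^{\rm light}=\int_{x_*}^1\frac{dx}{x}\;c\,\Big(\frac{1+c}2\Big)^{L-1/2}\frac{1+c_0}{c+c_0}\;\frac{F_L(x+i0)-F_L(x-i0)}{2\pi i}. \tag{3.11}
$$

Light states thus displace the centre of the ellipsoid, by an amount fixed by the discontinuity below $4m^2$. The remainder, which contains all unknown ultraviolet contributions, obeys the same bound.

## 4 Implications for direct detection

We first bound the event rate analytically, using the nuclear and halo inputs of ref. [7]. The Helm form factor satisfies $F_Z^2\le[3j_1(QR_Z)/QR_Z]^2$, and $\int_0^\infty j_1^2(t)\,dt/t=1/4$. Hence $\int dQ^2F_Z^2\le9/(2R_Z^2)$. The dipole form factor equals $\sin^2(QR_D)/(QR_D)^2$, except for a plateau of height $0.047$ on $2.55\le QR_D\le4.5$. Hence $Q^2F_D^2\le1/R_D^2$.

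We drop the negative term in eq. (2.6) and use $E_R\le2m_Nv^2$. If $\mathcal A_{\max}$ is the largest value of $\mathcal A$ in the recoil window, the cross section in that window satisfies

$$
\sigma\le\alpha\,\mathcal A^2_{\max}\left[\frac{9Z^2}{2R_Z^2}+\frac{2m_N^2\bar\mu^2}{3m_p^2R_D^2}\right] \tag{4.1}
$$

at every velocity. For xenon we take $Z=54$, $m_N=122$ GeV, $R_Z=5.84$ fm, $R_D=5.08$ fm and $\bar\mu^2=0.65$. The two terms in the bracket are then $15\ {\rm GeV}^2$ and $11\ {\rm GeV}^2$.

We use a local density of $0.3\ {\rm GeV/cm^3}$ and a truncated Maxwellian with $v_0=220$ km/s and Earth speed $v_E=232$ km/s. The mean speed obeys $\langle v\rangle\le(v_E^2+\frac32v_0^2)^{1/2}=356$ km/s. With $4.6\times10^{27}$ nuclei per tonne, the expected number of events in an exposure $\mathcal E$ is

$$
N\le1.15\times10^{11}\,\Big(\frac{\mathcal A_{\max}}{{\rm GeV}^{-2}}\Big)^2\,\frac{\rm TeV}{m}\,\frac{\mathcal E}{\rm t\,yr}. \tag{4.2}
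$$

For the 300 GeV benchmark of ref. [8] this gives $N\le3.7$, while the detailed calculation in that paper finds $2.0$ events. The estimate is therefore not far from the actual rate.

To make the comparison conservative, we consider an ideal counting experiment with unit efficiency, no threshold and no background. We give it the 4.2 t yr exposure of LZ [22] and the extended window $E_R\le270$ keV [9]. Both exceed those of the XENONnT search [23] used in ref. [7]. Such an experiment cannot exclude $N<2.3$ at 90% CL. By eqs. (2.10) and (4.2), its limits on one moment at a time are no stronger than

$$
|a_1|\simeq\frac{2.9\times10^{-6}}{{\rm GeV}^{2}}\Big(\frac m{\rm TeV}\Big)^{1/2},\qquad |a_2|\simeq\frac{0.18}{{\rm GeV}^{3}}\Big(\frac m{\rm TeV}\Big)^{3/2},\qquad |a_3|\simeq\frac{2.9\times10^{-5}}{{\rm GeV}^{3}}\Big(\frac m{\rm TeV}\Big)^{1/2}. \tag{4.3}
$$

| Moment | Bound | $m=100$ GeV | $m=1$ TeV | $m=10$ TeV |
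|---|---|---|---|---|
| $a_1$ [GeV$^{-2}$] | ideal xenon search | $9\times10^{-7}$ | $2.9\times10^{-6}$ | $9\times10^{-6}$ |
| | eq. (3.8) | $1.5\times10^{-4}$ | $1.5\times10^{-6}$ | $1.5\times10^{-8}$ |
| $a_2$ [GeV$^{-3}$] | ideal xenon search | $6\times10^{-3}$ | $0.18$ | $6$ |
| | eq. (3.8) | $1.5\times10^{-6}$ | $1.5\times10^{-9}$ | $1.5\times10^{-12}$ |
| $a_3$ [GeV$^{-3}$] | ideal xenon search | $9\times10^{-6}$ | $2.9\times10^{-5}$ | $9\times10^{-5}$ |
| | eq. (3.8) | $9.4\times10^{-7}$ | $9.4\times10^{-10}$ | $9.4\times10^{-13}$ |

**Table 1.** Upper bounds on the spin-3/2 moments. The dispersive entries use $\Delta=1$. For a sector with given $\bar R$ they are multiplied by $0.056\sqrt{\bar R}$.

Table 1 compares the two sets of bounds. The dispersive bound is the stronger one for

$$
m\gtrsim760\,\Delta^{1/5}\ {\rm GeV}\quad(a_1),\qquad m\gtrsim16\,\Delta^{1/9}\ {\rm GeV}\quad(a_2),\qquad m\gtrsim52\,\Delta^{1/7}\ {\rm GeV}\quad(a_3). \tag{4.4}
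$$

For $\bar R=1$ the first threshold drops to 240 GeV. At lower masses, direct detection can still give the better limit. The dispersive bound also holds when $\Psi$ is only a fraction of the dark matter, since it uses no astrophysical input.

Combining eqs. (3.9) and (4.2) gives a ceiling on the photon-mediated signal in xenon for any spin:

$$
N\le\frac{0.55\,\Delta}{2j+1}\Big(\frac{\rm TeV}m\Big)^5\frac{\mathcal E}{\rm t\,yr}. \tag{4.5}
$$

For $j=3/2$ and $\Delta\le1$, the 20 t yr exposure projected in ref. [7] yields fewer than 2.3 events if $m>1.1$ TeV. The same is true of 1000 t yr if $m>2.3$ TeV. Below 270 keV, the ceiling for the multipoles with $L\ge2$ is lower by a further factor $4\times10^{-9}\,({\rm TeV}/m)^2$. For any spin and $m\gtrsim135$ GeV, they give less than one event in 1000 t yr.

Conversely, a signal would imply a minimum amount of charged matter. The benchmark proposed for the LZ event has $m=300$ GeV and hypercharge coefficient $a_\chi=1.05\times10^{-6}\ {\rm GeV}^{-2}$ [8]. In our normalization, $\mathcal A=2a_\chi\cos\theta_W=1.84\times10^{-6}\ {\rm GeV}^{-2}$. Under assumptions 1 and 2, eq. (3.9) requires

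$$
\bar R\gtrsim3.7\,\Big(j+\frac12\Big),\qquad Y\gtrsim7\times10^{-5}\Big(j+\frac12\Big), \tag{4.6}
$$

where the second form applies to a sector coupled only to hypercharge. Even for spin 1/2, this is the vacuum polarization of nearly five unit-charge Dirac fermions degenerate with the dark matter.

## 5 Electromagnetic multipoles in models with heavy charged mediators

At one loop, the cut of a form factor generated by charged particles heavier than $\Psi$ starts at $4M^2$, where $M$ is the lightest charged mass. The $\Psi\Psi$ rescattering cut appears only at higher order. We therefore now impose assumption 2 with the cut starting at $4M^2>4m^2$, and define

$$
\xi=\frac{M^2}{m^2},\qquad u=\sqrt{1-\frac x\xi},\qquad z=\frac{1-u}{1+u}.
$$

Let $u_1$ and $u_0$ be the values of $u$ at $x=1$ and $x=-x_0$. We also set

$$
\zeta=\frac{1-u_1}{1+u_1},\qquad \Delta_M=\frac{u_0+1}{u_0-1}\,\Delta\alpha(Q_0). \tag{5.1}
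$$

For $m\ll M$ we have $\zeta\simeq m^2/4M^2$. The absence of a nearby Landau pole again gives $\Delta_M\lesssim1$.

The cut is mapped onto the circle $z=e^{i\theta}$. There $x=\xi|1+u|^2$, $x-1=\xi|u+u_1|^2$, $x+x_0=\xi|u+u_0|^2$ and $|dx|=\xi|u||1+u|^2|d\theta|$. The part of the integral (3.2) with $x>\xi$ equals $\oint\frac{d\theta}{2\pi}|\phi|^2S$, where

$$
\phi^2=\pi\xi\,\frac{u(1+u)(u+u_1)^3}{(u+u_0)^2}.
$$

The function $\phi$ is analytic and has no zeros in the disc. With $\hat\phi=\phi/\phi(z=0)$, we obtain

$$
\oint\frac{d\theta}{2\pi}\,|\hat\phi|^2S\ \le\ C_M\equiv\frac{3\pi(1+\zeta)^3\Delta_M}{32M^4}. \tag{5.2}
$$

Since $\sigma^3$ is traceless, $\sum_r\binom nrK_k(r)=2^n\delta_{k0}$. Equation (2.3) then gives $c^nB_0=2^{-n}\sum_r\binom nrP_r$. By the Cauchy–Schwarz inequality and Vandermonde's identity, on the cut

$$
(x-1)^n|B_0|^2\le\frac S{4^n}\sum_r\frac1{w_r}\binom nr^2=\frac S{4^n}\binom{2n+2}n. \tag{5.3}
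$$

We now use $|g(0)|^2\le\oint\frac{d\theta}{2\pi}|g|^2$ for $g=\hat\phi\,\xi^{n/2}(u+u_1)^nB_0$. The behaviour at infinity is regulated as in section 3. Since $\xi(1+u_1)^2=1/\zeta$, the anapole moment obeys

$$
|B_0(0)|^2\le\binom{4j}{2j-1}\Big(\frac\zeta4\Big)^{2j-1}C_M. \tag{5.4}
$$

The bound on $|B_0(0)|$ thus scales as $(m/M)^{2j-1}/M^2$ for $m\ll M$. This is a quantitative form of the theorem that a massless Majorana particle can couple to one photon only if its spin is 1/2 [5]. Related restrictions on light higher-spin particles have been derived from the positivity of scattering amplitudes [24].

For $j=3/2$, appendix B gives the optimal joint bound:

$$
|a_1|^2+\frac{12M^2}{5\zeta}|a_3|^2+\frac{384}{25}\xi^2|b|^2+\frac{24(1-\zeta^2)}{\zeta^2(24+\zeta^2)}\Big|a_1-\frac{(1+\zeta)^2}5\,b\Big|^2\le\frac9{10}C_M, \tag{5.5}
$$

where $b=a_1-ma_2$. It reduces to eq. (3.7) for $M\to m$. In the opposite limit, $m\ll M$, it gives

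$$
|a_1|\lesssim0.13\,\sqrt{\Delta_M}\,\frac{m^2}{M^4},\qquad |a_2|,\ |a_3|\lesssim0.17\,\sqrt{\Delta_M}\,\frac m{M^4}. \tag{5.6}
$$

In the simplified model of ref. [7], $\Psi$ couples to a charged fermion $\lambda$ and a charged vector $V$. The moments $a_1$ and $a_2$ are sums of loop terms and unknown matching coefficients $C_6$ and $C_7$. For $m<M=\min(m_\lambda,m_V)$, eq. (3.7) confines these coefficients to a finite region in every completion that satisfies assumptions 1 and 2.

Equation (5.4) gives more. With $C_6=0$, the one-loop value of $a_1$ tends to a constant as $m\to0$, and the scan in ref. [7], which has $M\ge100$ GeV, reaches $5\times10^{-6}\ {\rm GeV}^{-2}$. For $M=100$ GeV and $\Delta_M=1$ we find instead

$$
|a_1|\le(1.4\times10^{-7},\ 1.3\times10^{-6},\ 4.2\times10^{-6})\ {\rm GeV}^{-2}\qquad\text{for}\qquad m=(10,\ 30,\ 50)\ {\rm GeV}. \tag{5.7}
$$

When rescattering is included, the argument leading to eq. (3.11) shows that these bounds apply to $a_1$ minus a weighted integral of its discontinuity over $4m^2<s<4M^2$. A one-loop value far above eq. (5.7) therefore leaves two possibilities. Either the ultraviolet completion cancels it, or the rescattering cut, which is absent at one loop, contributes as much as the one-loop term. In both cases the mass-independent value is not a controlled prediction at small $m$.

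## 6 Conclusions

We have derived a bound, eq. (3.6), on all electromagnetic moments of a Majorana particle of any spin. It follows from unitarity and analyticity, does not assume weak coupling within the dark sector, and is optimal for these inputs. It applies directly when the form factors have no singularity below $4m^2$. Lighter states, such as the fermions in the gravitino loops, displace the allowed region according to eq. (3.11).

For spin 3/2, the absence of a nearby Landau pole is enough to improve on the direct detection limits on $a_2$ and $a_3$ for masses above a few tens of GeV, and on $a_1$ above about 760 GeV. At 1 TeV the gains for $a_2$ and $a_3$ are eight and four orders of magnitude. The largest possible recoil rate falls as $m^{-5}$, so that spin-3/2 dark matter of this kind above about 2.3 TeV is out of reach through photon exchange even with 1000 t yr of xenon. When the charged mediators are heavier than the dark matter and rescattering is negligible, the bound on the anapole moment is further reduced by $(m/M)^{2j-1}$. An observable higher-spin signal would then point to charged particles not far above the dark matter mass.

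## A Covariant basis

The $2j$ structures in eq. (2.1) are conserved. They have the exchange symmetry required for identical particles, because $C\Gamma^TC^{-1}=\Gamma$ for $\Gamma=1,\gamma_5,\gamma^\mu\gamma_5$. By eq. (2.3) they are linearly independent for $ch\ne0$. Since a Majorana particle has $2j$ form factors [4–6], they form a basis.

Suppose the vertex is given in any other covariant form, polynomial in the momenta and with analytic coefficients. Solving eq. (2.3) for the $B_k$ could introduce poles only at $s=0$ or $s=4m^2$. We show that neither occurs.

Near $s=0$, the Breit-frame current is a smooth function of $\vec q$. By $CPT$, its part of rank $L$ in the spin is a toroidal multipole [4, 5], that is, the transverse combination of the orbital harmonics $L-1$ and $L+1$. Smoothness requires it to be $O(Q^{L+1})$. The spin-raising matrix elements of a rank-$L$ tensor are proportional to $\sqrt{w_r}H_{L-1}(r)$, so this part is proportional to $cs\,h^{L-1}F_L$. Hence $F_L$ is regular at $s=0$. The system (2.4) is triangular with non-zero diagonal there, so the $B_k$ are regular too.

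Near $s=4m^2$, consider two identical particles with total angular momentum one. Their orbital angular momentum and total spin $\Sigma$ have an even sum and differ by at most one, so they are equal. There is thus one amplitude for each $\Sigma=1,\dots,n+1$, and it is $O(y^\Sigma)$ with $y=\sqrt{x-1}$.

The $k$-th structure contains $k$ spin singlets $\bar u\gamma_5v$. It is proportional to $y^{n+1-k}$ and contributes only to $\Sigma\le n+1-k$. By linear independence, its component with $\Sigma=n+1-k$ is non-zero. The amplitude with $\Sigma=n+1$ then shows that $B_0$ is bounded, the one with $\Sigma=n$ shows that $B_1$ is bounded, and so on.

To match eq. (2.8), we use the Rarita–Schwinger wave functions

$$
\Psi_{\pm3/2}=\epsilon_\pm u_\pm,\qquad \Psi_{\pm1/2}=\sqrt{\tfrac23}\,\epsilon_0u_\pm+\sqrt{\tfrac13}\,\epsilon_\pm u_\mp,
$$

with $\epsilon_\pm=\mp(0,1,\pm i,0)/\sqrt2$, $\epsilon_0(p)=(h,0,0,c)$ and $\epsilon_0(l)=(-h,0,0,c)$. Then $\epsilon_0(l)\cdot\epsilon_0(p)=-(1+2h^2)$, and $q\cdot\epsilon_0=-2mhc$ for both momenta. Together with eq. (2.2), this gives for $M^+=M^1+iM^2$

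$$
\begin{aligned}
\langle\tfrac32|M^+|\tfrac12\rangle&=-\frac{4mcs}{\sqrt3}\,\big[A_1+mh^2A_2+mhcA_3\big],\\
\langle\tfrac12|M^+|-\tfrac12\rangle&=-\frac{8mcs}{3}\,\big[(1+2h^2)A_1-mh^2A_2\big],\\
\langle-\tfrac12|M^+|-\tfrac32\rangle&=-\frac{4mcs}{\sqrt3}\,\big[A_1+mh^2A_2-mhcA_3\big].
\end{aligned} \tag{A.1}
$$

Using $c^2-h^2=1$, the three brackets are the $P_r$ of eq. (2.3) with $(B_0,B_1,B_2)=(A_1,\,mA_3,\,mA_2-A_1)$.

## B Optimal spin-3/2 bound with heavy mediators

We define $D=A_1-\frac x5(4A_1+mA_2)$ and $E=2x(A_1-mA_2)$. Equation (2.9) gives

$$
\frac9{10}S=|D|^2+\frac6{25}|E|^2+\frac35m^2|x(x-1)||A_3|^2. \tag{B.1}
$$

Since $(1-x)A_1=D-E/10$, analyticity of $A_1$ and $A_2$ is equivalent to analyticity of $D$ and $E$ together with two conditions: $E=0$ at $x=0$, and $E=10D$ at $x=1$.

Using $x=4\xi z/(1+z)^2$, the first condition lets us write

$$
\hat\phi D=a_1+z\,g_1(z),\qquad \hat\phi E=8\xi b\,z+z^2g_2(z),
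$$

with $g_1$ and $g_2$ analytic in the disc. In this appendix $\|g\|^2=\oint\frac{d\theta}{2\pi}|g|^2$, which is the sum of the squared moduli of the Taylor coefficients. The first two terms of eq. (B.1) contribute

$$
|a_1|^2+\frac{384}{25}\xi^2|b|^2+\|g_1\|^2+\frac6{25}\|g_2\|^2 \tag{B.2}
$$

to $\frac9{10}\oint\frac{d\theta}{2\pi}|\hat\phi|^2S$.

The point $x=1$ is $z=\zeta$, and $4\xi\zeta=(1+\zeta)^2$. The second condition therefore reads

$$
a_1-\frac{(1+\zeta)^2}5\,b=\frac{\zeta^2}{10}\,g_2(\zeta)-\zeta\,g_1(\zeta).
$$

The Cauchy–Schwarz inequality for the Taylor coefficients gives

$$
\Big|a_1-\frac{(1+\zeta)^2}5\,b\Big|^2\le\frac{\zeta^2(1+\zeta^2/24)}{1-\zeta^2}\Big(\|g_1\|^2+\frac6{25}\|g_2\|^2\Big). \tag{B.3}
$$

The last term of eq. (B.1) contributes $\frac35m^2\|g_3\|^2$, where $g_3=\hat\phi\,\xi(1+u)(u+u_1)A_3$. It satisfies

$$
\frac35m^2\|g_3\|^2\ge\frac35m^2|g_3(0)|^2=\frac{12M^2}{5\zeta}|a_3|^2. \tag{B.4}
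$$

Inserting eqs. (B.2)–(B.4) into eq. (5.2) proves eq. (5.5). Equality in eqs. (B.3) and (B.4) holds when $g_3$ is constant and $g_1,g_2$ are suitable multiples of $1/(1-\zeta z)$. Multiplying the corresponding form factors by $u/(u+\epsilon)$ makes them continuous at the branch point and preserves both conditions. Equation (5.5) is therefore the optimal consequence of eq. (5.2).
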